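\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\newtheorem{letterlemma}[lettertheorem]{Lemma}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hol}{\mathcal{H}(\D)}
\newcommand{\Rd}{\mathcal{R}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\om}{\omega}
\newcommand{\omg}{\widehat{\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\Apq}[2]{A^{#1,#2}_\om}

\begin{document}

\title[A logarithmic Hardy-Littlewood inequality]{A logarithmic Hardy-Littlewood
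inequality and analytic paraproducts on mixed norm spaces induced by arbitrary
radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moreno and Pel\'aez refined the Hardy-Littlewood inequality by bounding
$M_q(r,f)$ in terms of the $L^p$-averages of $f$ over short arcs of a larger
circle. We replace these averages by logarithmic ones, with an absolute constant,
show that the logarithm cannot be replaced by a function of slower growth, and
prove a three circles version of the inequality.

With the latter we remove every hypothesis on the weight from their theorems on
the analytic paraproducts $T_g$, $S_g$ and $M_g$. We estimate the norms of these
operators from $\Apq{p}{q}$ to $\Apq{s}{t}$, from above and below, for all
$0<p,q,s,t<\infty$ and every radial weight $\om$. In particular, we describe the
symbols for which $T_g$ is bounded on the Bergman space $A^p_\om$ induced by an
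arbitrary radial weight, and we show that they do not depend on $p$.
\end{abstract}
\maketitle

\section{Introduction}

We write $\Hol$ for the set of analytic functions on the unit disc $\D$, $\T$ for
the unit circle, and $f_r(z)=f(rz)$. For $0<p\le\infty$, the integral mean
$M_p(r,f)$ is the norm of $f(re^{i\theta})$ in $L^p(d\theta/2\pi)$, and $H^p$ is
the Hardy space. A classical theorem of Hardy and Littlewood \cite{HL} says that,
for $0<p<q\le\infty$,
\begin{equation}\tag{HL}\label{HL}
M_q(r,f)\le C(p,q)(\rho-r)^{\frac1q-\frac1p}M_p(\rho,f),\quad 0\le r<\rho\le1 .
\end{equation}
Moreno and Pel\'aez \cite{MP} recently localized this estimate. For $N\in\N$ let
$I_{N,l}=[2\pi l/N,2\pi(l+1)/N]$, $0\le l<N$, and put
$$
M_{p,q,N}(\rho,f)=\Bigg(\frac1N\sum_{l=0}^{N-1}\bigg(\frac1{|I_{N,l}|}
\int_{I_{N,l}}|f(\rho e^{i\theta})|^p\,d\theta\bigg)^{\frac qp}\Bigg)^{\frac1q},
$$
with the usual change when $q=\infty$. In this normalization the inequality of
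\cite[Theorem~1.1]{MP} reads
\begin{equation}\tag{MP}\label{MP}
M_q(r,f)\le C(p,q)\,M_{p,q,N}(\rho,f),\quad N=\lfloor 1/(\rho-r)\rfloor .
\end{equation}
The means $M_{p,q,N}$ become smaller as $p\to0$, so one may ask how little local
integrability is really needed. To answer this we use the Luxemburg averages
$$
\lambda_{N,l}(\rho,f)=\inf\bigg\{\lambda>0:\frac1{|I_{N,l}|}\int_{I_{N,l}}
\log^+\frac{|f(\rho e^{i\theta})|}{\lambda}\,d\theta\le1\bigg\}
$$
and their mean
$L_{q,N}(\rho,f)=\big(\frac1N\sum_l\lambda_{N,l}(\rho,f)^q\big)^{1/q}$. Since
$\log^+x\le x^p/(ep)$, for finite $p\le q$ we have
\begin{equation}\label{eq:chain}
(ep)^{\frac1p}L_{q,N}(\rho,f)\le M_{p,q,N}(\rho,f)\le N^{\frac1p-\frac1q}M_p(\rho,f).
\end{equation}
Whenever $\rho=1$ we assume that $f$ lies in the Smirnov class. The function
$\exp\frac{1+z}{1-z}$ shows that some such assumption is needed.

\begin{theorem}\label{th:HL}
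Let $0<q\le\infty$, $N\in\N$ and $f\in\Hol$.
\begin{itemize}
\item[(i)] If $0\le r<\rho\le1$ and $\kappa=1+\frac{4\rho}{N(\rho-r)}$, then
\begin{equation}\label{eq:log}
M_q(r,f)\le e^{\kappa}L_{q,N}(\rho,f).
\end{equation}
Moreover, $M_q(r,f)\le\kappa^{\frac1p-\frac1q}M_{p,q,N}(\rho,f)$ for $0<p<q$.
\item[(ii)] If $r,h>0$ and $re^h<1$, then
\begin{equation}\label{eq:three}
M_q(r,f)\le e^{1+\frac{2\pi}{Nh}}\sqrt{L_{q,N}(re^{-h},f)\,L_{q,N}(re^h,f)} .
\end{equation}
\item[(iii)] Let $\Psi:[0,\infty)\to[0,\infty)$ be nondecreasing, with
$\Psi(1)=0$ and $\liminf_{x\to\infty}\Psi(x)/\log x=0$. Define $L^\Psi_{q,N}$ by
putting $\Psi$ in place of $\log^+$. Then there are no $r\in[0,1)$ and $C<\infty$
such that $M_q(r,F)\le CL^\Psi_{q,N}(1,F)$ for all $F\in H^\infty$.
\end{itemize}
\end{theorem}

For $N=\lfloor1/(\rho-r)\rfloor$ we have $\kappa\le9$. Thus \eqref{eq:log} has an
absolute constant, and by \eqref{eq:chain} it contains \eqref{MP} for all $p$ at
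once. It is strictly stronger: for $\rho=1$ its right-hand side is finite on the
whole Smirnov class, whereas that of \eqref{MP} is finite only on $H^p$. The
advantage of \eqref{eq:three} is that both sides change by the same factor when
$f$ is multiplied by $z^m$. It therefore remains accurate for functions which grow
very fast between the circles, and this is what our application needs.

A radial weight is a function $0\le\om\in L^1[0,1)$ such that
$\omg(r)=\int_r^1\om>0$ for all $r<1$. For $0<p,q<\infty$, the mixed norm space
$\Apq{p}{q}$ is the set of $f\in\Hol$ with
$$
\|f\|_{\Apq{p}{q}}^q=\int_0^1M_p^q(r,f)\,\om(r)\,dr<\infty,
$$
and $A^p_\om=\Apq{p}{p}$ is the weighted Bergman space. The analytic paraproducts
with symbol $g\in\Hol$ are
$$
T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta,\quad
S_gf(z)=\int_0^zf'(\zeta)g(\zeta)\,d\zeta,\quad M_gf=gf .
$$
In \cite[Theorems~1.2 and~1.4]{MP}, which extend work of Hu \cite{Hu}, inequality
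\eqref{MP} is used to decide when these operators map $\Apq{p}{q}$ boundedly into
$\Apq{s}{t}$, provided that $\om$ belongs to the class $\mathcal D$ of two-sided
doubling weights. On Bergman spaces, $T_g$ is also understood for the weights of
Aleman and Siskakis \cite{AS2}, for the class $\widehat{\mathcal D}$ defined by
$\omg(r)\le C\omg(\frac{1+r}2)$ \cite{PR,Pel}, and for a class of smooth rapidly
decreasing weights \cite{PP}. Cascante, F\`abrega, Pascuas and Pel\'aez
\cite{CFPP} point out that for a general radial weight the literature offers no
description of the symbols, even for $T_g:A^p_\om\to A^p_\om$, and we know of no
later one. We give such a description for every radial weight and all four
exponents.

Integral means increase with $r$, so replacing $\om$ by $\om\chi_{[1/2,1)}$ gives
the same spaces with equivalent norms. \emph{From now on $\om$ is normalized to
vanish on $[0,\frac12)$.} Let $\om_y=\int_0^1r^y\om(r)\,dr$ and
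$$
W(r)=\inf_{y\ge0}\om_y\,r^{-y},\quad 0<r<1 .
$$
This is an integral analogue of the associated weights of \cite{BBT}. It
determines two positive scales $\delta=\delta(r)$ and $\tau=\tau(r)$ through
\begin{equation}\label{eq:scales}
W(re^{\delta})=e^{-1}W(r),\qquad W(re^{\tau})W(re^{-\tau})=e^{-1}W(r)^2 .
\end{equation}
If $\om\in\widehat{\mathcal D}$, then $\om_{1/(1-r)}$ is comparable to $\omg(r)$
\cite[Lemma~2.1]{Pel}. In that case $W$ is comparable to $\omg$ on $[\frac14,1)$,
and both scales are comparable to $1-r$.

Given $0<p,q,s,t<\infty$, put $\frac1{\tp}=\frac1s-\frac1p$ and
$\frac1{\tq}=\frac1t-\frac1q$. Let $\|\cdot\|_*$ be the seminorm of
$\mathrm{BMOA}$. For $h\in\Hol$ and $\frac14\le r<1$, define
$$
[h]_r=\begin{cases}
M_{\tp}(r,h-h(0)),&\text{if } s<p,\\
\|h_r\|_*,&\text{if } s=p,\\
\sup_{1/4\le\rho\le r}\delta(\rho)\tau(\rho)^{1/\tp}M_\infty(\rho,h'),&\text{if } p<s.
\end{cases}
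$$
In the next statements the norm of an unbounded operator is $\infty$, so each
estimate includes a characterization of boundedness. The constants depend only on
$p,q,s,t$, and not on the normalized weight.

\begin{theorem}\label{th:Tg}
Let $0<p,q,s,t<\infty$, $g\in\Hol$, and let $\om$ be any radial weight. Denote by
$\|T_g\|$ the norm of $T_g:\Apq{p}{q}\to\Apq{s}{t}$.
\begin{itemize}
\item[(a)] If $t<q$, then
$$\|T_g\|\asymp\bigg(\int_0^1[g]_r^{\tq}\,\om(r)\,dr\bigg)^{1/\tq}.$$
\item[(b)] If $q\le t$ and $s\le p$, then
$$\|T_g\|\asymp\sup_{k\in\N\cup\{0\}}\om_{qk}^{-1/q}
\bigg(\int_0^1[T_g(z^k)]_r^t\,\om(r)\,dr\bigg)^{1/t}.$$
\item[(c)] If $q\le t$ and $p<s$, then
$$\|T_g\|\asymp\sup_{1/4\le r<1}W(r)^{1/\tq}\,\delta(r)\,\tau(r)^{1/\tp}M_\infty(r,g').$$
\end{itemize}
\end{theorem}

For $s<p$ and $t<q$, the condition $g\in\Apq{\tp}{\tq}$ found in \cite{MP} is
therefore the right one for every radial weight. The condition of \cite{MP} for
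$p=s$ and $q=t$, namely that $g$ be a Bloch function, does not extend even to
$\widehat{\mathcal D}$, see \cite{PR}. In this case we obtain the following.

\begin{corollary}\label{cor:Bergman}
Let $0<p,q<\infty$, $g\in\Hol$, and let $\om$ be any radial weight. Then
$$
\|T_g\|_{\Apq{p}{q}\to\Apq{p}{q}}\asymp\sup_{k\in\N\cup\{0\}}\frac1{\om_k}
\int_0^1\big\|(T_g(z^k))_r\big\|_*\,\om(r)\,dr .
$$
In particular, the boundedness of $T_g$ on $A^p_\om$ does not depend on $p$.
\end{corollary}

For the other two paraproducts, and throughout the proofs, we write
$$
(P,\alpha)=(\tp,0)\ \text{ if } s<p,\qquad
(P,\alpha)=\big(\infty,\tfrac1p-\tfrac1s\big)\ \text{ if } p\le s .
$$

\begin{theorem}\label{th:SgMg}
Let $0<p,q,s,t<\infty$, $g\in\Hol$, and let $\om$ be any radial weight. The norms
of $S_g,M_g:\Apq{p}{q}\to\Apq{s}{t}$ satisfy
$$
\|S_g\|\asymp\|M_g\|\asymp\begin{cases}
\sup_{1/4\le r<1}W(r)^{1/\tq}\tau(r)^{-\alpha}M_P(r,g),&\text{if } q\le t,\\[3pt]
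\Big(\int_0^1\big(\tau(r)^{-\alpha}M_P(r,g)\big)^{\tq}\om(r)\,dr\Big)^{1/\tq},&\text{if } t<q.
\end{cases}
$$
\end{theorem}

The proofs in \cite{MP} rest on an atomic decomposition for doubling weights and
on a Littlewood-Paley formula which holds only when $\om\in\mathcal D$. We use
instead the log-convexity of the moments. Our partition of the radii is modelled on
a construction of Lusky \cite[Lemma~5.1]{Lus}; see also \cite{HaLu} for Bergman
spaces and \cite{GP} for a related discretization. It provides a substitute for the
Littlewood-Paley formula, and polynomials whose norm is carried by a single circle.
We combine these polynomials with random signs, following Luecking \cite{Lue}. As
in \cite{MP}, testing gives information on averages of the symbol over short arcs,
and \eqref{eq:three} turns it into information on integral means.

Section~\ref{sec:HL} contains the proof of Theorem~\ref{th:HL}. General radial
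weights are studied in Section~\ref{sec:weights} and the test polynomials in
Section~\ref{sec:test}. The remaining results are proved in
Section~\ref{sec:proofs}. We write $a\lesssim b$ when $a\le Cb$ with $C$ depending
only on the exponents, and $a\asymp b$ when $a\lesssim b\lesssim a$.

\section{The logarithmic Hardy-Littlewood inequality}\label{sec:HL}

Both \eqref{eq:log} and \eqref{eq:three} come from one estimate for convolutions.
Here $\|\cdot\|_q$ is the norm of $L^q(d\theta/2\pi)$ and
$\Kk*F(\theta)=\int_0^{2\pi}\Kk(\theta-\xi)F(\xi)\,d\xi$. We may assume that
$f\not\equiv0$.

\begin{lemma}\label{le:kernel}
Let $\Kk\ge0$ be continuous and $2\pi$-periodic, with integral $1$ and total
variation at most $v$ over a period. Let $\kappa=1+2\pi v/N$ and
$F(\theta)=|f(\rho e^{i\theta})|$. Then, for $0<p<q\le\infty$,
$$
\|\exp(\Kk*\log F)\|_q\le e^\kappa L_{q,N}(\rho,f),\qquad
\|(\Kk*F^p)^{\frac1p}\|_q\le\kappa^{\frac1p-\frac1q}M_{p,q,N}(\rho,f).
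$$
\end{lemma}

\begin{proof}
On any interval, the maximum of $\Kk$ is at most its mean plus its variation.
Hence, if $H\ge0$ has mean at most $1$ on each $I_{N,l}$, then
\begin{equation}\label{eq:KH}
\Kk*H(\theta)\le\frac{2\pi}N\sum_{l=0}^{N-1}\max_{\theta-I_{N,l}}\Kk\le\kappa .
\end{equation}
Let $\eps>0$ and let $\lambda$ be the step function equal to
$\lambda_{N,l}(\rho,f)+\eps$ on $I_{N,l}$. By \eqref{eq:KH} with
$H=\log^+(F/\lambda)$ we have $\Kk*\log F\le\kappa+\Kk*\log\lambda$. If $q<\infty$,
Jensen's inequality gives $\exp(q\,\Kk*\log\lambda)\le\Kk*\lambda^q$, so
$\|\exp(\Kk*\log\lambda)\|_q\le\|\lambda\|_q$. This is also clear for $q=\infty$.
Letting $\eps\to0$ gives the first inequality.

For the second, we may assume that $F^p$ is integrable. Let $a$ be the step
function of the means of $F^p$ on the intervals $I_{N,l}$, and let $H=F^p/a$. If
$q=\infty$, then $\Kk*F^p\le\kappa\max a$ by \eqref{eq:KH}. If $\beta=q/p<\infty$,
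H\"older's inequality and \eqref{eq:KH} give
$(\Kk*F^p)^\beta\le\kappa^{\beta-1}\Kk*(a^\beta H)$. We integrate and use
$\int a^\beta H=\int a^\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:HL}}
(i) Let $\sigma=r/\rho$ and
$\Kk(\theta)=\frac1{2\pi}\frac{1-\sigma^2}{|1-\sigma e^{i\theta}|^2}$. The total
variation of $\Kk$ is $\frac{4\sigma}{\pi(1-\sigma^2)}\le\frac2{\pi(1-\sigma)}$.
Since $|f(re^{i\theta})|\le\exp(\Kk*\log F)(\theta)\le(\Kk*F^p)^{1/p}(\theta)$,
both assertions follow from Lemma~\ref{le:kernel}.

(ii) The function $w\mapsto\log|f(re^w)|$ is subharmonic and bounded above on the
strip $|\operatorname{Re}w|\le h$. Put $F_\pm(\theta)=|f(re^{\pm h+i\theta})|$.
The Poisson formula for the strip gives
$$
\log|f(re^{i\theta})|\le\tfrac12\Kk*\log F_-(\theta)+\tfrac12\Kk*\log F_+(\theta),
$$
where $\Kk$ is the $2\pi$-periodization of
$\xi\mapsto\big(2h\cosh\frac{\pi\xi}{2h}\big)^{-1}$. The last function has
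integral $1$ and total variation $1/h$ on the real line. So \eqref{eq:three}
follows from the Cauchy-Schwarz inequality and Lemma~\ref{le:kernel} with $v=1/h$.

(iii) For $x>1$ let $\beta=1/(1+\Psi(x))$. Take an outer function $F$ whose
boundary modulus equals $x$ on a subset of relative measure $\beta$ of each
$I_{N,l}$, and $1$ elsewhere. Then $L^\Psi_{q,N}(1,F)\le1$, while
$M_q(r,F)\ge|F(0)|=x^\beta$. By the hypothesis on $\Psi$, this is an unbounded
function of $x$. \qed

\section{Arbitrary radial weights}\label{sec:weights}

The function $\Lambda(y)=\log\om_y$ is smooth and strictly convex, and
$\Lambda'(y)$ is the mean of $\log r$ for the probability measure
$r^y\om(r)\,dr/\om_y$. Hence $\varrho(y)=e^{\Lambda'(y)}$ increases from
$\varrho(0)>\frac12$ to $1$ as $y$ runs over $[0,\infty)$. Let $y(r)$ be its
inverse, extended by $0$ to $(0,\varrho(0)]$. The infimum defining $W(r)$ is
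attained at $y(r)$. In particular $W=\om_0$ on $(0,\varrho(0)]$.

The function $V(x)=-\log W(e^x)$ is convex and nondecreasing on $(-\infty,0)$. It
tends to $\infty$ as $x\to0$, because $\om_y\to0$ as $y\to\infty$. Thus
$V(x+h)-V(x)$ and $V(x+h)+V(x-h)-2V(x)$ are nonnegative convex functions of
$h\in[0,|x|)$ which go from $0$ to $\infty$. This shows that \eqref{eq:scales}
defines unique numbers $\delta(r),\tau(r)\in(0,\log\frac1r)$, which depend
continuously on $r$.

We measure the distance between a frequency $y\ge0$ and a radius $r$ by
$$
D(y,r)=\log\frac{\om_y}{r^yW(r)}=\Lambda(y)-y\log r+V(\log r)\ge0 .
$$
This function is convex in $y$ and vanishes at $y=y(r)$. It is also convex in
$\log r$ and vanishes at $r=\varrho(y)$. So in either variable it is monotone on
each side of that zero. A direct computation gives
\begin{equation}\label{eq:threepoint}
D(a,\varrho(c))=D(a,\varrho(y))+D(y,\varrho(c))+(y-a)(\Lambda'(c)-\Lambda'(y)),
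\end{equation}
and the last term is nonnegative when $y$ lies between $a$ and $c$.

Put $y_0=0$. Given $y_j$, both $D(y_j,\varrho(y))$ and $D(y,\varrho(y_j))$ are
continuous in $y$, vanish at $y_j$, and tend to $\infty$ with $y$. We may therefore
choose $y_{j+1}>y_j$ so that, writing $r_j=\varrho(y_j)$,
\begin{equation}\label{eq:step}
\min\{D(y_j,r_{j+1}),D(y_{j+1},r_j)\}=1 .
\end{equation}
By continuity the sequence $y_j$ has no finite limit, so $r_j\to1$. By
\eqref{eq:threepoint},
\begin{equation}\label{eq:Djk}
D(y_j,r_k)\ge|j-k| .
\end{equation}
Let $\Delta_0=(0,r_0]$ and $\Delta_j=(r_{j-1},r_j]$, and let $j(r)$ be the index
with $r\in\Delta_{j(r)}$. For a function $X\ge0$ on $(0,1)$ put
$$
\Sigma(X)=\sum_{j=0}^\infty\sup_{r\in\Delta_j}W(r)X(r).
$$
Finally, $\Cc$ denotes the class of nondecreasing $\Phi:(0,1)\to(0,\infty)$ such
that $\log\Phi$ is a convex function of $\log r$. By Hardy's convexity theorem,
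$M_p^q(\cdot,f)\in\Cc$ for $f\not\equiv0$.

\begin{lemma}\label{le:partition}
There is an absolute constant $C_0$ such that the following hold.
\begin{itemize}
\item[(a)] $D(y,r)\ge|j(\varrho(y))-j(r)|-1$ for $y\ge0$ and $0<r<1$.
\item[(b)] $\int_0^1\sup_{\rho\le r}X(\rho)\,\om(r)\,dr\le e\,\Sigma(X)$ for every $X\ge0$.
\item[(c)] $\Sigma(\Phi)\le C_0\int_0^1\Phi\,\om$ for every $\Phi\in\Cc$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $j=j(\varrho(y))$ and $k=j(r)$. By monotonicity,
$D(y,r)\ge D(y_j,r_{k-1})$ if $k>j$, and $D(y,r)\ge D(y_{j-1},r_k)$ if $k<j$. Now
use \eqref{eq:Djk}.

(b) By \eqref{eq:step}, for $j\ge1$ there is $\eta_j\in\{y_{j-1},y_j\}$ such that
$D(\eta_j,\cdot)\le1$ on $[r_{j-1},r_j]$. The same holds on $\Delta_0$ with
$\eta_0=0$. If $\rho\in\Delta_j$ and $\rho\le r$, it follows that
$$
X(\rho)\le e\,\frac{r^{\eta_j}}{\om_{\eta_j}}\sup_{\Delta_j}WX .
$$
We bound the supremum over $j$ by the sum and integrate.

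(c) Considering $\Phi(\lambda r)$ and letting $\lambda\to1^-$, we may assume that
$\Phi$ is bounded. Put $a_j=W(r_j)\Phi(r_j)$. Then $\sum a_j<\infty$, since
$W(r_j)=\om_0e^{-D(0,r_j)}\le\om_0e^{-j}$. On $\Delta_0$ we have $W\Phi\le a_0$.
For $j\ge1$ and $r\in\Delta_j$, log-convexity gives
$$
W(r)\Phi(r)\le\om_{\eta_j}r^{-\eta_j}\Phi(r)
\le\max_{i=j-1,j}\om_{\eta_j}r_i^{-\eta_j}\Phi(r_i)\le e\max\{a_{j-1},a_j\}.
$$
Hence $\Sigma(\Phi)\le2e\sum a_j$.

Fix $j$ and choose $m\ge0$ with $\Phi(r)\ge\Phi(r_j)(r/r_j)^m$ for all $r$. If
$m>y_{j+1}$, then
$$
a_{j+1}\ge W(r_{j+1})\Phi(r_j)(r_{j+1}/r_j)^{y_{j+1}}=a_je^{D(y_{j+1},r_j)}\ge ea_j .
$$
Likewise $a_{j-1}\ge ea_j$ if $j\ge1$ and $m<y_{j-1}$. In the remaining case,
$$
\int_{r_{j+2}}^1r^m\om(r)\,dr\le r_{j+2}^{m-y_{j+2}}\om_{y_{j+2}}
=\om_me^{-D(m,r_{j+2})}\le\frac{\om_m}e .
$$
The integral over $(0,r_{j-2})$ has the same bound, where $r_{-1}=r_{-2}=0$. So in
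this case
$a_j\le\Phi(r_j)r_j^{-m}\om_m\le(1-\frac2e)^{-1}\int_{r_{j-2}}^{r_{j+2}}\Phi\om$.
With $a_{-1}=0$, we have in all cases
$$
a_j\le\frac{a_{j-1}+a_{j+1}}e+\Big(1-\frac2e\Big)^{-1}\int_{r_{j-2}}^{r_{j+2}}\Phi\om .
$$
Summing over $j$ gives $\sum a_j\le4(1-\frac2e)^{-2}\int_0^1\Phi\om$.
\end{proof}

We fix an absolute constant $A\in\N$ with $C_0e^{2-A}(2A+3)\le\frac12$, and define
$$
b(r)=\min\{y\ge0:D(y,r)\le A\},\qquad r^\flat=re^{-1/b(r)},
$$
where $r^\flat=0$ if $b(r)=0$. The function $b$ is lower semicontinuous, hence
measurable. The next result takes the place of the Littlewood-Paley formula.

\begin{proposition}\label{pr:LP}
For $\Phi\in\Cc$ let $E(\Phi)$ be the set of $r\in(0,1)$ such that $b(r)=0$ or
$\Phi(r^\flat)\le\Phi(r)/e$. Then
\begin{equation}\label{eq:good}
\int_0^1\Phi\,\om\le2\int_{E(\Phi)}\Phi\,\om .
\end{equation}
Consequently, if $0<s,t<\infty$, $h\in\Hol$ and $h(0)=0$, then
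\begin{equation}\label{eq:LP}
\|h\|_{\Apq{s}{t}}^t\lesssim\int_0^1\|h_r-h_{r^\flat}\|_{H^s}^t\,\om(r)\,dr .
\end{equation}
\end{proposition}

\begin{proof}
Let $r\notin E=E(\Phi)$, $b=b(r)$ and $\rho=\varrho(b)$. Then $b>0$, $D(b,r)=A$
and $\rho<r$. We have $\Phi(\rho)\ge e^{-1}\Phi(r)(\rho/r)^b$. This follows from
monotonicity if $\rho\ge r^\flat$, and from log-convexity if $\rho<r^\flat$. Hence
$$
W(\rho)\Phi(\rho)\ge e^{-1}\Phi(r)\,\om_br^{-b}=e^{A-1}W(r)\Phi(r).
$$
Also $|j(\rho)-j(r)|\le A+1$ by Lemma~\ref{le:partition}(a). Parts (b) and (c) of
that lemma now give
$$
\int_{(0,1)\setminus E}\Phi\om\le e\,\Sigma(\Phi\chi_{(0,1)\setminus E})
\le e^{2-A}(2A+3)\Sigma(\Phi)\le\frac12\int_0^1\Phi\om .
$$
This proves \eqref{eq:good} for bounded $\Phi$. In general, let $\Phi_R=\Phi$ on
$(0,R]$ and $\Phi_R(r)=\Phi(R)(r/R)^m$ for $r>R$, where $m$ is a supporting slope
at $R$ of $\log\Phi$ as a function of $\log r$. Then $\Phi_R\in\Cc$ is bounded,
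$\Phi_R\le\Phi$, and $\Phi/\Phi_R$ is nondecreasing. So $E(\Phi_R)\subset E(\Phi)$,
and we let $R\to1^-$.

For \eqref{eq:LP}, take $h\not\equiv0$, $\Phi=M_s^t(\cdot,h)$ and
$\sigma=\min\{1,s\}$. If $r\in E(\Phi)$, then
$M_s(r^\flat,h)\le e^{-1/t}M_s(r,h)$. Therefore
$(1-e^{-\sigma/t})M_s^\sigma(r,h)\le\|h_r-h_{r^\flat}\|_{H^s}^\sigma$, and
\eqref{eq:good} applies.
\end{proof}

We also need some relations between the local scales.

\begin{lemma}\label{le:scales}
Let $0<r<1$, and write $y,b,\delta,\tau$ for $y(r),b(r),\delta(r),\tau(r)$.
\begin{itemize}
\item[(a)] $\max\{y,\frac1\tau\}\le\frac1\delta\le b+\frac{A+1}\tau$.
\item[(b)] $D(y,re^v)\le1$ for $|v|\le\tau$.
\item[(c)] $D(\eta,r)\le A$ for $b\le\eta\le b+\frac1{2\tau}$.
\item[(d)] If $v\ge0$, $bv\le1$ and $\rho=re^{-v}$, then
$$W(\rho)\le e^{A+1}W(r),\qquad \delta(\rho)\ge\frac{v+\delta}{A+2},\qquad \tau(\rho)\le v+\tau .$$
\end{itemize}
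\end{lemma}

\begin{proof}
Let $x=\log r$ and $\psi(v)=D(y,re^v)=V(x+v)-V(x)-yv$. This function is convex
and nonnegative, $\psi(0)=0$, and $\psi(\tau)+\psi(-\tau)=1$. This gives (b). From
$D(b,r)\le A$ and $D(b,re^{-v})\ge0$ we get
\begin{equation}\label{eq:drop}
0\le V(x)-V(x-v)\le A+bv,\quad v\ge0 .
\end{equation}

(a) Since $\psi(\delta)\ge0$, we have $y\delta\le1$. By \eqref{eq:drop} and the
definition of $\tau$,
$$1\le V(x+\tau)-V(x)\le1+A+b\tau .$$
The first inequality gives $\delta\le\tau$. By convexity,
$1/\delta\le(V(x+\tau)-V(x))/\tau$, and the second one completes the proof of (a).

(c) Choose $\eps=\pm1$ with $\psi(\eps\tau)\ge\frac12$, and put
$y'=y+\frac\eps{2\tau}$. Then $y'\ge0$, because $\psi(-\tau)\le y\tau$. By
convexity and nonnegativity, $\psi(v)\ge\frac{\eps v}{2\tau}-\frac12$ for all
$v<|x|$. Taking $v$ with $re^v=\varrho(y')$, we obtain
$$
D(y',r)=D(y',r)-D(y',re^v)=\frac{\eps v}{2\tau}-\psi(v)\le\frac12 .
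$$
So the interval $\{\eta\ge0:D(\eta,r)\le A\}$, whose left endpoint is $b$, contains
both $y$ and $y'$. Its length is therefore at least $\frac1{2\tau}$.

(d) The first inequality follows from \eqref{eq:drop}. So does
$V(x+\delta)-V(x-v)\le A+2$, which gives the second by convexity. For the third,
write
$$V(x+h)+V(x-h)-2V(x)=\int(h-|u-x|)^+\,d\mu(u),$$
where $\mu=V''$ is a positive measure. The integrand does not decrease when $(x,h)$
is replaced by $(x-v,h+v)$. Take $h=\tau$.
\end{proof}

\section{Test polynomials}\label{sec:test}

We fix $0<p,q,s,t<\infty$ and write $\Rd f(z)=zf'(z)$. In this section
$r\in[\frac14,1)$, so that $\tau\le\log4$, and $y,b,\delta,\tau$ are as in
Lemma~\ref{le:scales}. Functions of $r$ are taken to be zero on $(0,\frac14)$ when
$\Sigma$ is applied to them. For $X\ge0$ on $[\frac14,1)$ put
$$
\Nn(X)=\begin{cases}
\sup_{1/4\le r<1}W(r)^{1/\tq}X(r),&\text{if } q\le t,\\[3pt]
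\Big(\int_{1/2}^1\sup_{1/4\le\rho\le r}X(\rho)^{\tq}\,\om(r)\,dr\Big)^{1/\tq},&\text{if } t<q.
\end{cases}
$$
We shall use the local quasi-norms
$$
M^*_{p,q}(r,f)=\max_{|v|\le\tau}e^{-vy/q}M_p(re^v,f)\ \ge\ M_p(r,f).
$$

\begin{lemma}\label{le:star}
Let $f\in\Hol$.
\begin{itemize}
\item[(a)] $\Sigma\big(M^*_{p,q}(\cdot,f)^q\big)\lesssim\|f\|_{\Apq{p}{q}}^q$.
\item[(b)] If $U$ is measurable and $0\le U\le X\,M^*_{p,q}(\cdot,f)$ on
$[\frac12,1)$, then
$$\Big(\int_0^1U^t\om\Big)^{1/t}\lesssim\Nn(X)\|f\|_{\Apq{p}{q}}.$$
If $t<q$ and $X$ is measurable, $\Nn(X)$ may be replaced by $(\int_0^1X^{\tq}\om)^{1/\tq}$.
\item[(c)] $M_u(r,f)\lesssim\tau^{\frac1u-\frac1p}M^*_{p,q}(r,f)$ for $p\le u\le\infty$.
\item[(d)] $e^{-vy/q}M_p(re^v,\Rd f)\lesssim\delta^{-1}M^*_{p,q}(r,f)$ for $|v|\le\tau/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $|v|\le\tau$, Lemma~\ref{le:scales}(b) says that
$W(r)e^{-vy}\le eW(re^v)$. With Lemma~\ref{le:partition}(a) it also gives
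$|j(re^v)-j(r)|\le2$. Now apply Lemma~\ref{le:partition}(c) to $M_p^q(\cdot,f)$.

(b) Let $Y(r)=\sup_{1/4\le\rho\le r}M^*_{p,q}(\rho,f)$ and
$\|f\|=\|f\|_{\Apq{p}{q}}$. By (a) and Lemma~\ref{le:partition}(b),
$\int Y^q\om\lesssim\|f\|^q$. If $t<q$, we apply H\"older's inequality. If
$q\le t$, then (a) gives $M^*_{p,q}(r,f)\lesssim W(r)^{-1/q}\|f\|$, and hence
$U^t\lesssim\Nn(X)^t\|f\|^{t-q}Y^q$.

(c) Apply \eqref{eq:three} with exponent $u$, $h=\tau$ and $N=\lceil1/\tau\rceil$,
and then \eqref{eq:chain}. The geometric mean of the two numbers
$M_p(re^{\pm\tau},f)$ is at most $M^*_{p,q}(r,f)$.

(d) Let $H(w)=e^{-wy/q}f(re^w)$ for $|\operatorname{Re}w|\le\tau$. Then $|H|$ has
period $2\pi i$, and $e^{-wy/q}\Rd f(re^w)=H'(w)+\frac yqH(w)$. By Cauchy's
estimate and the subharmonicity of $|H|^p$,
$$
|H'(w)|^p\lesssim\tau^{-p-2}\int_{|w'-w|<\tau/2}|H(w')|^p\,dA(w').
$$
We integrate over $w=v+i\theta$, $0\le\theta\le2\pi$, and use
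$y+\frac1\tau\le\frac2\delta$.
\end{proof}

Let $K=\lceil2/\min\{1,p\}\rceil$, and put
$$
n=n(r)=\lfloor b/q\rfloor,\qquad N=N(r)=\lceil 1/(4Kq\tau)\rceil .
$$
By Lemma~\ref{le:scales}(a),
\begin{equation}\label{eq:nN}
N\asymp1/\tau,\qquad n+N\gtrsim1/\delta .
\end{equation}
We say that a polynomial is \emph{adapted to $r$} if it is a linear combination of
the monomials $z^k$ with $n\le k\le n+2KN$. For a linear operator $T$ on $\Hol$
define
$$
Z_T(r)=\sup\{M^*_{s,t}(r,Tf): f\text{ adapted to } r,\ M_p(r,f)\le1\}.
$$
Below, $\mathbb E$ denotes the average over all choices of finitely many signs
$\eps_i=\pm1$. Changing the $j$-th sign shows that, for any quasi-norm and any
$\beta>0$,
\begin{equation}\label{eq:signs}
\|x_j\|^\beta\le C\,\mathbb E\Big\|\sum_i\eps_ix_i\Big\|^\beta,
\end{equation}
where $C$ depends only on $\beta$ and on the constant in the quasi-triangle
inequality.

\begin{proposition}\label{pr:test}
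$\Nn(Z_T)\lesssim\|T\|$, where $\|T\|$ is the norm of $T:\Apq{p}{q}\to\Apq{s}{t}$.
\end{proposition}

\begin{proof}
Let $f$ be adapted to $r$ and put $b'=b+\frac1{2\tau}$. By the monotonicity of the
integral means of $z^{-n}f(z)$ and of $z^{n+2KN}f(1/z)$,
$$M_p(\rho,f)\le\max\{(\rho/r)^n,(\rho/r)^{n+2KN}\}M_p(r,f).$$
Moreover $qn\ge b-q$ and $q(n+2KN)\le b'+2Kq$. So, for $\frac14\le\rho<1$,
\begin{equation}\label{eq:decay}
\begin{split}
W(\rho)M_p^q(\rho,f)&\lesssim W(r)M_p^q(r,f)\max_{\eta\in\{b,b'\}}e^{D(\eta,r)-D(\eta,\rho)}\\
&\lesssim e^{-|j(\rho)-j(r)|}\,W(r)M_p^q(r,f).
\end{split}
\end{equation}
Indeed, $D(\eta,r)\le A$ by Lemma~\ref{le:scales}(c), and two applications of
Lemma~\ref{le:partition}(a) then give $D(\eta,\rho)\ge|j(\rho)-j(r)|-A-2$.

For finitely many $j$, choose $\rho_j\in\Delta_j\cap[\frac14,1)$, a number
$c_j\ge0$, and $f_j$ adapted to $\rho_j$ with $M_p(\rho_j,f_j)\le1$. Let
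$f_\eps=\sum_j\eps_jc_jW(\rho_j)^{-1/q}f_j$ and $\sigma=\min\{1,p,q\}$. By
\eqref{eq:decay},
$$
\big(W(\rho)^{1/q}M_p(\rho,f_\eps)\big)^\sigma\lesssim\sum_je^{-\sigma|j-k|/q}c_j^\sigma,
\quad\rho\in\Delta_k\cap[\tfrac14,1).
$$
Young's inequality in $\ell^{q/\sigma}$ and Lemma~\ref{le:partition}(b) give
$\|f_\eps\|_{\Apq{p}{q}}\lesssim\|c\|_{\ell^q}$. By \eqref{eq:signs} and
Lemma~\ref{le:star}(a),
\begin{align*}
\sum_j\big(c_jW(\rho_j)^{1/\tq}M^*_{s,t}(\rho_j,Tf_j)\big)^t
&\lesssim\mathbb E\sum_jW(\rho_j)M^*_{s,t}(\rho_j,Tf_\eps)^t\\
&\lesssim\mathbb E\|Tf_\eps\|_{\Apq{s}{t}}^t\lesssim\|T\|^t\|c\|_{\ell^q}^t .
\end{align*}
If $q\le t$, a single term gives the assertion. If $t<q$, we take the supremum over
$c$, and then over the $\rho_j$ and $f_j$. This gives
$\Sigma(Z_T^{\tq})\lesssim\|T\|^{\tq}$, and Lemma~\ref{le:partition}(b) applies.
\end{proof}

The next proposition is the main application of \eqref{eq:three}. We shall use the
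radial maximal function $h^*(\zeta)=\sup_{0\le u<1}|h(u\zeta)|$ and the classical
bound $\|h^*\|_{L^p(\T)}\lesssim\|h\|_{H^p}$ \cite[Theorem~1.9]{Duren}. If $h$
vanishes at the origin to order at least $m\ge1$, then $\Rd h=z^mH$ and
$h(z)=z^m\int_0^1u^{m-1}H(uz)\,du$. Therefore, for every $0<p<\infty$,
\begin{equation}\label{eq:primitive}
\|h\|_{H^p}\lesssim m^{-1}\|\Rd h\|_{H^p}.
\end{equation}

\begin{proposition}\label{pr:local}
For $g\in\Hol$ and $\frac14\le r<1$,
$$
\tau^{-\alpha}M_P(r,g)\lesssim\min\{Z_{M_g}(r),Z_{S_g}(r)\},\qquad
\delta\tau^{-\alpha}M_P(r,g')\lesssim Z_{T_g}(r).
$$
\end{proposition}

\begin{proof}
Let $m=n+N$. We claim that for each $G\in\Hol$ there are $v=\pm\tau/2$ and a
polynomial $\varphi$, adapted to $r$ and divisible by $z^m$, such that
\begin{equation}\label{eq:claim}
M_p(r,\varphi)\lesssim1,\qquad \tau^{-\alpha}M_P(r,G)\lesssim e^{-vy/t}M_s(re^v,\varphi G).
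\end{equation}
By \eqref{eq:three} with $h=\tau/2$, \eqref{eq:chain} and \eqref{eq:nN},
$$
M_P(r,G)^2\lesssim\prod_{v=\pm\tau/2}M_{s,P,N}(re^v,G)
=\prod_{v=\pm\tau/2}e^{v(m-y/t)}M_{s,P,N}(re^v,G).
$$
So we can choose $v=\pm\tau/2$ such that, with $\rho=re^v$,
\begin{equation}\label{eq:choice}
M_P(r,G)\lesssim e^{v(m-y/t)}M_{s,P,N}(\rho,G).
\end{equation}
Let $\gamma_l^s$ be the mean of $|G(\rho e^{i\theta})|^s$ on $I_{N,l}$. There are
$c_l\ge0$ with
$$
\frac1N\sum_lc_l^p=1,\qquad
\Big(\frac1N\sum_lc_l^s\gamma_l^s\Big)^{1/s}=N^\alpha M_{s,P,N}(\rho,G).
$$
For $s<p$ this is the case of equality in H\"older's inequality. For $p\le s$ we
take a single nonzero $c_l$, at an index where $\gamma_l$ is largest.

Let $\theta_l$ be the midpoint of $I_{N,l}$, and put
$$
Q(z)=\Big(\frac1N\sum_{k=0}^{N-1}z^k\Big)^K,\qquad
F_\eps(z)=\sum_{l=0}^{N-1}\eps_lc_lQ(ze^{-i\theta_l}/\rho).
$$
We have $|Q(e^{i\theta})|\lesssim(1+N|\theta|)^{-K}$ for $|\theta|\le\pi$, and
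$|Q(e^{i\theta})|\gtrsim1$ for $|\theta|\le\pi/N$. By subadditivity if $p\le1$,
and by H\"older's inequality if $p>1$,
$$
|F_\eps(\rho e^{i\theta})|^p\lesssim\sum_lc_l^p\,|Q(e^{i(\theta-\theta_l)})|^{\min\{1,p\}}.
$$
Hence $M_p(\rho,F_\eps)\lesssim1$. Since $\deg F_\eps<KN\lesssim1/\tau$, also
$M_p(r,F_\eps)\lesssim1$. On the other hand, \eqref{eq:signs} gives
$\mathbb E|F_\eps(\rho e^{i\theta})|^s\gtrsim c_l^s$ on $I_{N,l}$. So for some
choice of signs,
$$M_s(\rho,F_\eps G)\gtrsim N^\alpha M_{s,P,N}(\rho,G).$$
By \eqref{eq:choice}, the polynomial $\varphi(z)=(z/r)^mF_\eps(z)$ satisfies
\eqref{eq:claim}.

Taking $G=g$ gives the assertion for $M_g$. For $S_g$, keep the same $\varphi$ and
let $f$ be the polynomial with $\Rd f=\varphi$ and $f(0)=0$. It is adapted to $r$,
and $M_p(r,f)\lesssim\delta$ by \eqref{eq:primitive} and \eqref{eq:nN}. Since
$\varphi g=\Rd S_gf$, \eqref{eq:claim} and Lemma~\ref{le:star}(d) give
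$$\tau^{-\alpha}M_P(r,g)\lesssim\delta^{-1}M^*_{s,t}(r,S_gf)\lesssim Z_{S_g}(r).$$
For $T_g$, take $G=\Rd g$. Then $\varphi G=\Rd T_g\varphi$, and
Lemma~\ref{le:star}(d) applies again.
\end{proof}

\section{Proofs of Theorems~\ref{th:Tg} and~\ref{th:SgMg}}\label{sec:proofs}

We need two known facts on Hardy spaces. The first is due to Aleman and Cima
\cite{AC}, following \cite{Pom,AS1}; see also \cite{Pau} for the norm estimates.

\begin{lettertheorem}\label{th:AC}
Let $0<s\le p<\infty$ and $G\in\Hol$. The norm of $T_G:H^p\to H^s$ is comparable
to $\|G-G(0)\|_{H^{\tp}}$ if $s<p$, and to $\|G\|_*$ if $s=p$.
\end{lettertheorem}

The second is the standard boundedness of smooth partial sums. We include a short
proof.

\begin{letterlemma}\label{le:split}
Let $0<p<\infty$ and $N\in\N$. Each $F\in H^p$ can be written as $F=F_1+z^NF_2$,
where $F_1$ is a polynomial of degree at most $2N$ and
$\|F_1\|_{H^p}+\|F_2\|_{H^p}\lesssim\|F\|_{H^p}$.
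\end{letterlemma}

\begin{proof}
Fix a smooth function $\eta$ supported in $[-1,2]$ and equal to $1$ on $[0,1]$, and
let $F_1=\sum_k\eta(k/N)\widehat F(k)z^k$. It suffices to bound $F_1$. We have
$$
F_1(e^{i\theta})=\frac1{2\pi}\int_{-\pi}^\pi J(\xi)F(e^{-1/N+i(\theta-\xi)})\,d\xi,
\qquad J(\xi)=\sum_{k\in\mathbb Z}\eta(k/N)e^{k/N}e^{ik\xi}.
$$
By Poisson summation, $|J(\xi)|\lesssim N(1+N|\xi|)^{-2-2/p}$ for $|\xi|\le\pi$.
Let $U$ be the Poisson integral of $|F|^p$. Comparing Poisson kernels, we get
$$|F(e^{-1/N+i(\theta-\xi)})|^p\lesssim(1+N|\xi|)^2U(e^{-1/N+i\theta}).$$
Hence $|F_1(e^{i\theta})|^p\lesssim U(e^{-1/N+i\theta})$, and we integrate in $\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Tg} for $s\le p$}
For $G\in\Hol$, $0<r<1$ and $k\in\N\cup\{0\}$, put
$$
\Theta_k(r,G)=\sup\{\|T_{G_r}(z^kF)\|_{H^s}:\|F\|_{H^p}\le1\}.
$$
This quantity is nonincreasing in $k$. Theorem~\ref{th:AC} and the familiar
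identity $T_G(F_1F_2)=T_{T_GF_1}F_2$ (compare \cite{AC}) give
\begin{equation}\label{eq:shift}
\Theta_0(r,G)\asymp[G]_r,\qquad\Theta_m(r,T_G(z^k))=r^k\Theta_{m+k}(r,G).
\end{equation}
Write $\Theta(r)=\Theta_{n(r)}(r,g)$. The first two steps show that
\begin{equation}\label{eq:main}
\|T_g\|\asymp\Nn(\Theta).
\end{equation}

\emph{Step 1: the lower bound.} Fix $r\in[\frac14,1)$, and let $n=n(r)$, $N=N(r)$
and $\|F\|_{H^p}\le1$. Split $F=F_1+z^NF_2$ as in Lemma~\ref{le:split}. The
polynomial $f(z)=(z/r)^nF_1(z/r)$ is adapted to $r$, and
$(T_gf)_r=T_{g_r}(z^nF_1)$. So $\|T_{g_r}(z^nF_1)\|_{H^s}\lesssim Z_{T_g}(r)$. By
\eqref{eq:primitive}, H\"older's inequality, \eqref{eq:nN} and
Proposition~\ref{pr:local},
$$
\|T_{g_r}(z^{n+N}F_2)\|_{H^s}\lesssim\frac{M_P(r,g')}{n+N}
\lesssim\delta(r)M_P(r,g')\lesssim Z_{T_g}(r).
$$
Thus $\Theta\lesssim Z_{T_g}$, and Proposition~\ref{pr:test} gives
$\Nn(\Theta)\lesssim\|T_g\|$.

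\emph{Step 2: the upper bound.} Let $G\in\Hol$, $F\in H^p$, $h=T_{G_r}F$ and
$\lambda=r^\flat/r$. We claim that
\begin{equation}\label{eq:diff}
\|h-h_\lambda\|_{H^s}\lesssim\Theta_{n(r)}(r,G)\|F\|_{H^p}.
\end{equation}
This is clear if $n=n(r)=0$. Otherwise let $u=1/b(r)$, so that $\lambda=e^{-u}$ and
$nu\le1/q$, and let $H=z^{-n}T_{G_r}(z^nF)$. Since $\Rd(z^nH)=z^n\Rd h$, we have
$\Rd h=\Rd H+nH$. Integrating along a radius,
$$
h(z)-h(\lambda z)=H(z)-H(\lambda z)+n\int_0^uH(e^{-v}z)\,dv .
$$
So $(h-h_\lambda)^*\le(2+1/q)H^*$, and \eqref{eq:diff} follows.

Taking $G=g$ and $F=f_r$, we obtain
$\|(T_gf)_r-(T_gf)_{r^\flat}\|_{H^s}\lesssim\Theta(r)M_p(r,f)$. Now \eqref{eq:LP}
and Lemma~\ref{le:star}(b) give $\|T_g\|\lesssim\Nn(\Theta)$. This proves
\eqref{eq:main}.

\emph{Step 3: removing the factor $z^{n(r)}$.} We show that, for $0<\beta<\infty$
and $G\in\Hol$,
\begin{equation}\label{eq:remove}
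\int_0^1\Theta_0(r,G)^\beta\om(r)\,dr\lesssim\int_0^1\Theta_{n(r)}(r,G)^\beta\om(r)\,dr .
\end{equation}
We may assume that $G$ is not constant. For a polynomial $F\not\equiv0$, the
function $w\mapsto\|T_{G_w}F\|_{H^s}^s$, where $G_w(z)=G(wz)$, is log-subharmonic
in $\D$, being an integral of log-subharmonic functions. So its maximum on $|w|=r$
defines a function in $\Cc$. By rotation invariance and the density of the
polynomials, $\Theta_0(r,G)^s$ is the supremum of these maxima over the polynomials
with $\|F\|_{H^p}=1$. Hence $\Phi=\Theta_0(\cdot,G)^\beta\in\Cc$.

In the notation of Step~2, $h_\lambda=T_{G_{r^\flat}}F_\lambda$. With
$\sigma=\min\{1,s\}$ and $\Theta_0(0,G)=0$, inequality \eqref{eq:diff} therefore
gives
$$
\Theta_0(r,G)^\sigma\le\Theta_0(r^\flat,G)^\sigma+C\,\Theta_{n(r)}(r,G)^\sigma .
$$
For $r\in E(\Phi)$ the first term on the right is at most
$e^{-\sigma/\beta}\Theta_0(r,G)^\sigma$, so it can be absorbed. Now
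\eqref{eq:remove} follows from \eqref{eq:good}.

\emph{Step 4: proof of} (a). Let $t<q$. We have $\Theta\le\Theta_0(\cdot,g)$, and
the latter function is nondecreasing. Together with \eqref{eq:remove}, this gives
$$
\Nn(\Theta)^{\tq}\le\int_0^1\Theta_0(\cdot,g)^{\tq}\om
\lesssim\int_0^1\Theta^{\tq}\om\le\Nn(\Theta)^{\tq}.
$$
So (a) follows from \eqref{eq:shift} and \eqref{eq:main}.

\emph{Step 5: proof of} (b). Let $q\le t$, let $B$ be the supremum in (b), and put
$G^{[k]}=T_g(z^k)$. By \eqref{eq:shift},
$\Theta_{n(r)}(r,G^{[k]})\le\Theta(r)r^k=\Theta(r)M_p(r,z^k)$. Hence
\eqref{eq:remove} and Lemma~\ref{le:star}(b) give
$$
\Big(\int_0^1\Theta_0(\cdot,G^{[k]})^t\om\Big)^{1/t}
\lesssim\Nn(\Theta)\|z^k\|_{\Apq{p}{q}}=\Nn(\Theta)\,\om_{qk}^{1/q},
$$
that is, $B\lesssim\Nn(\Theta)$. Conversely, fix $r\in[\frac14,1)$ and take
$k=n(r)$ and $b=b(r)$. By \eqref{eq:shift} and Lemma~\ref{le:partition}(c),
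$$
W(r)^{1/t}r^k\Theta(r)=W(r)^{1/t}\Theta_0(r,G^{[k]})\lesssim B\,\om_{qk}^{1/q}.
$$
Since $b-q<qk\le b$ and $\om$ vanishes on $[0,\frac12)$, we have
$$\om_{qk}r^{-qk}\le2^q\om_br^{-b}\le2^qe^AW(r).$$
Therefore $W(r)^{1/\tq}\Theta(r)\lesssim B$, and (b) follows from \eqref{eq:main}.
\qed

\subsection{Proof of Theorem~\ref{th:Tg} for $p<s$}
Let $\Gamma(r)=\delta(r)\tau(r)^{-\alpha}M_\infty(r,g')$. In this range both (a)
and (c) say that $\|T_g\|\asymp\Nn(\Gamma)$. The lower bound follows from
Propositions~\ref{pr:test} and~\ref{pr:local}. For the upper bound, put
$$
X(r)=\sup\{\Gamma(\rho):\max\{r^\flat,\tfrac14\}\le\rho\le r\}.
$$
Then $\Nn(X)\lesssim\Nn(\Gamma)$. This is clear if $t<q$, and it follows from the
first inequality of Lemma~\ref{le:scales}(d) if $q\le t$. By \eqref{eq:LP} and
Lemma~\ref{le:star}(b), it is enough to prove that $h=T_gf$ satisfies
\begin{equation}\label{eq:goal}
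\|h_r-h_{r^\flat}\|_{H^s}\lesssim X(r)M^*_{p,q}(r,f),\quad\tfrac12\le r<1 .
\end{equation}
We use Hedberg's pointwise method \cite{Hed}. Fix $r$, keep the notation of
Lemma~\ref{le:scales}, and write $M=M^*_{p,q}(r,f)$ and
$u=\min\{1/b,\log(4r)\}$. Then
$$
M_\infty(re^{-v},f)\lesssim(v+\tau)^{-1/p}M,\quad0\le v\le u .
$$
This follows from Lemma~\ref{le:star}(c) if $v\le\tau$, and from \eqref{HL} if
$v>\tau$. For $\zeta\in\T$ let $a=(f_r)^*(\zeta)$ and
$\psi(w)=w^\alpha\min\{a,w^{-1/p}M\}$, $w>0$. As $\alpha=\frac1p-\frac1s>0$,
\begin{equation}\label{eq:hedberg}
\int_0^\infty\psi(w)\frac{dw}w\asymp\sup\psi=a^{p/s}M^{1-p/s}.
\end{equation}
By Lemma~\ref{le:scales}(d),
$M_\infty(re^{-v},g')\lesssim X(r)(v+\tau)^\alpha/(v+\delta)$ for $0\le v\le u$.
Hence
$$
|h(r\zeta)-h(re^{-u}\zeta)|\lesssim X(r)\int_0^u\frac{\psi(v+\tau)}{v+\delta}\,dv .
$$
By Lemma~\ref{le:scales}(a), either $u\le2\delta$ or $\tau\le2(A+1)\delta$. In the
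first case the integral is at most $2\sup\psi$. In the second case it is
$\lesssim\sup\psi$ by \eqref{eq:hedberg}.

If $r^\flat\ge\frac14$, then $re^{-u}=r^\flat$. Otherwise $re^{-u}=\frac14$, and
the segment from $r^\flat\zeta$ to $\zeta/4$ remains. Since $W$ is constant on
$(0,\frac12]$, we have $\log2\le\delta(\frac14)\le\tau(\frac14)\le\log4$. So in
this case $M_\infty(\frac14,g')\asymp\Gamma(\frac14)\le X(r)$. Also
$M_\infty(\frac14,f)\lesssim M_p(\frac12,f)\le M$, and the segment contributes at
most a constant times $X(r)\psi(1)$. Altogether,
$$
|h(r\zeta)-h(r^\flat\zeta)|\lesssim X(r)\,(f_r)^*(\zeta)^{p/s}M^{1-p/s}.
$$
Taking norms in $L^s(\T)$ gives \eqref{eq:goal}. \qed

\subsection{Proof of Corollary~\ref{cor:Bergman}}
For $c>0$ put
$$B_c(g)=\sup_{1/4\le r<1}\big\|T_{g_r}(z^{\lfloor b(r)/c\rfloor})\big\|_* ,$$
and recall that the function $b$ does not depend on the exponents. By
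\eqref{eq:shift} and \eqref{eq:main} with $s=p$ and $t=q$, the norm of $T_g$ on
$\Apq{p}{q}$ is comparable to $B_q(g)$. Step~2 used only that $n(r)$ is at most a
constant multiple of $b(r)$. So this norm is also at most $C(p,q,c)B_c(g)$ for
every $c>0$. Thus the quantities $B_c(g)$ are pairwise comparable, and the norm of
$T_g$ on $\Apq{p}{q}$ is comparable to its norm on $\Apq{1}{1}$. The latter is given
by Theorem~\ref{th:Tg}(b). \qed

\subsection{Proof of Theorem~\ref{th:SgMg}}
Let $X(r)=\tau(r)^{-\alpha}M_P(r,g)$. The quantity in the statement is at most
$\Nn(X)$, and $\Nn(X)\lesssim\min\{\|S_g\|,\|M_g\|\}$ by
Propositions~\ref{pr:test} and~\ref{pr:local}.

Conversely, let $u=\max\{p,s\}$, so that $\frac1s=\frac1u+\frac1P$. We apply
H\"older's inequality to $M_g$, and Theorem~\ref{th:AC} with the inclusion
$H^\infty\subset\mathrm{BMOA}$ to $T_{g_r}:H^u\to H^s$. Since
$S_gf=M_gf-T_gf-f(0)g(0)$, we obtain
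$$
M_s(r,M_gf)+M_s(r,S_gf)\lesssim M_P(r,g)M_u(r,f)\lesssim X(r)M^*_{p,q}(r,f),
$$
where the last step is Lemma~\ref{le:star}(c). The upper bounds now follow from
Lemma~\ref{le:star}(b). \qed

\end{document}
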